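\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Riem}{\mathcal{R}}
\newcommand{\Ends}[1]{\mathcal{E}(#1)}
\newcommand{\EndsInf}[1]{\mathcal{E}_{\infty}(#1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Ends and Poisson boundaries of stationary random manifolds]{Ends and Poisson boundaries of stationary random Riemannian manifolds}
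\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe Brownian motion on a stationary random Riemannian manifold with more than one end of infinite volume. No bound on curvature or injectivity radius is assumed, and all unimodular random manifolds are included. Two such ends force unimodularity and recurrence, with heat kernel of order at least $t^{-1/2}$. With three or more, the drift and the volume growth are positive and the Poisson boundary is the space of ends. We also obtain a dichotomy between ergodicity and positive drift for the geodesic flow of unimodular random manifolds of variable negative curvature. These results strengthen theorems of Gekhtman, Lazarovich, Levit and Nachmias on unimodular random hyperbolic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The model for our results comes from random walks on groups. Consider the simple random walk on an infinite finitely generated group $G$. There are three cases, according to the space of ends $\Ends{G}$.

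\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $G$ has \emph{one end}. The walk may be recurrent or transient, Liouville or not.
\item $G$ has \emph{two ends}. The walk is recurrent, and its return probability at an even time $t$ has order $t^{-1/2}$.
\item $G$ has \emph{infinitely many ends}. The walk has positive speed and converges to a random end. This end accounts for all bounded harmonic functions, that is, $\Ends{G}$ is the Poisson boundary \cite{Woe89,Kai00}.
\end{enumerate}

The same picture is familiar for Brownian motion on regular covers of closed manifolds. For an arbitrary manifold it breaks down: a hyperbolic annulus with two funnels is transient. The purpose of this paper is to show that statistical homogeneity along Brownian paths is enough to recover (b) and (c) in full, with no geometric hypothesis. Ends of finite volume have to be disregarded, so the relevant invariant of a manifold $M$ is the set $\EndsInf{M}$ of ends all of whose neighborhoods have infinite volume.

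\subsection{Stationary random manifolds}

Our manifolds are connected complete Riemannian manifolds without boundary, of a fixed dimension $n$. A random pointed manifold $(M,o)$ is \emph{stationary} if its law does not change when the base point is moved by Brownian motion $X_t$ \cite{Les16}. The standard examples are the leaves of a foliation with a harmonic measure \cite{Gar83}. Every \emph{unimodular} random manifold in the sense of \cite{AB22} is stationary. In unbounded geometry this statement includes the absence of explosion, which is proved in Proposition \ref{prop:unimodular}.

We start from the following recent result of Gekhtman, Lazarovich, Levit and Nachmias.

\begin{theorem*}[{\cite[Theorems 1.1 and 1.2]{GLLN26}}]
A unimodular random hyperbolic manifold is almost surely recurrent when it has two infinite-volume ends. When it has infinitely many, it is almost surely non-Liouville, with positive drift and positive volume growth.
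\end{theorem*}

We remove hyperbolicity, weaken unimodularity to stationarity, and strengthen both conclusions. Let $p_t$ denote the heat kernel.

\begin{theorem}
\label{thm:two}
Let $\mu$ be a stationary random manifold with $|\EndsInf{M}|=2$ almost surely. Then $\mu$ is unimodular, and $\mu$-almost every $(M,o)$ is recurrent and satisfies
$$\liminf_{t\to\infty}\sqrt t\;p_t(o,o)>0.$$
\end{theorem}

On a transient manifold, Brownian motion started at $x$ converges to a random end $X_\infty$. The law $\nu_x$ of this end is the \emph{exit measure}.

\begin{theorem}
\label{thm:many}
Let $\mu$ be a stationary random manifold with $|\EndsInf{M}|\ge3$ almost surely. Then $\mu$-almost every $(M,o)$ is transient and has the following properties.
\begin{enumerate}
\item The exit measure $\nu_o$ has no atoms and its support is exactly $\EndsInf{M}$.
\item The space $(\EndsInf{M},\nu_o)$ is the Poisson boundary. That is, the formula
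$$f(x)=\int\varphi\dd\nu_x$$
is a bijection between the functions $\varphi\in L^\infty(\EndsInf{M},\nu_o)$ and the bounded harmonic functions $f$ on $M$.
\item The drift is positive: $\liminf_{t\to\infty}\frac1t d(o,X_t)>0$ almost surely.
\item The volume growth is positive: $\liminf_{R\to\infty}\frac1R\log\vol B(o,R)>0$.
\end{enumerate}
\end{theorem}

No entropy or moment condition is imposed. Manifolds with $\EndsInf{M}=\emptyset$ have finite volume and are recurrent. So outside the case $|\EndsInf{M}|=1$ the two theorems determine the Poisson boundary of every stationary random manifold, and give
$$\text{recurrent}\iff\text{Liouville}\iff|\EndsInf{M}|\le2.$$

\begin{remark}
The excluded case cannot be decided by the ends. The $\ZZ^2$-covers, the $\ZZ^3$-covers and the universal cover of a closed hyperbolic surface are all one-ended. They are, respectively, recurrent, transient and Liouville, and non-Liouville. Infinite cyclic covers of closed manifolds show that the exponent in Theorem \ref{thm:two} is optimal.
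\end{remark}

\subsection{The geodesic flow}

In constant curvature, Brownian paths follow geodesics. Theorem \ref{thm:many} then concerns the \emph{exit map} of \cite{GLLN26}, which sends a geodesic ray to the end it converges to. That paper shows, for unimodular random hyperbolic manifolds with infinitely many infinite-volume ends, that the exit map is not essentially constant. In fact it is the ergodic decomposition of the action on the sphere at infinity.

\begin{cor}
\label{cor:hyperbolic}
Let $\mu$ be a stationary random hyperbolic manifold. The following holds for $\mu$-almost every $M=\Gamma\backslash\HH^n$.
\begin{enumerate}
\item If $|\EndsInf{M}|=2$ then the geodesic flow of $M$ is conservative and ergodic.
\item If $|\EndsInf{M}|\ge3$ then almost every geodesic ray has positive drift. Up to Lebesgue null sets, the $\Gamma$-invariant measurable subsets of $\partial\HH^n$ are precisely the preimages of Borel sets under the exit map $\zeta:\partial\HH^n\to\EndsInf{M}$.
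\end{enumerate}
\end{cor}

In variable curvature the harmonic and visual measures at infinity may be singular, so the geodesic flow is a separate problem. Call a manifold of dimension $n\ge2$ \emph{pinched} if its sectional curvature lies between two negative constants and has uniformly bounded derivatives. Let $\gamma_v$ be the geodesic with initial vector $v$.

\begin{theorem}
\label{thm:geodesic}
Let $\mu$ be a unimodular random pinched manifold. The following holds for $\mu$-almost every $M$, with respect to the Liouville measure on $T^1M$.
\begin{enumerate}
\item If $|\EndsInf{M}|=2$ then the geodesic flow of $M$ is conservative and ergodic.
\item If $|\EndsInf{M}|\ge3$ then there is $\ell(M)>0$ with $\frac1t d(\gamma_v(0),\gamma_v(t))\to\ell(M)$ for almost every $v\in T^1M$.
\end{enumerate}
\end{theorem}

Here some curvature assumption is necessary. Part (1) fails for a flat cylinder. Part (2) fails for every cover of a closed surface which contains more than a hemisphere of a round sphere, since such a cover has an open set of closed geodesics.

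\subsection{Earlier work and methods}

The possible spaces of ends were classified by Ghys \cite{Ghy95} for generic leaves, by Biringer and Raimbault \cite{BR17} for unimodular random manifolds, and by Levit and Silman \cite{LS26} for spaces stationary under a random walk with bounded steps; see also \cite{HK26}. For random graphs, the relation of ends to transience and bounded harmonic functions is studied in \cite{Pau99,BLS99,AL07,AHNR18}. For foliations of bounded geometry, Kaimanovich \cite{Kai88} showed that a harmonic measure with Liouville leaves is completely invariant. This is the antecedent of the unimodularity assertion in Theorem \ref{thm:two}.

The proofs in \cite{GLLN26} use the thick--thin decomposition, Delaunay graphs and the entropy theory of \cite{Les16}, all of which require control of the geometry everywhere. We work directly on the manifold and use estimates only on certain separating balls. Stationarity guarantees that such balls are visited with positive frequency, and the geometry between them is never examined.

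Several ingredients adapt known ideas. Proposition \ref{prop:nocore} is a Brownian version of the ``no geometric core'' principle of \cite{LS26}, and like it rests on expected return times. Proposition \ref{prop:flat} is related to the theorem of Adams \cite{Ada90} on amenable treed equivalence relations and uses the counting argument of Burton and Keane \cite{BK89}. Harnack inequalities on nested cuts were used to identify boundaries of graphs by Picardello and Woess \cite{PW87}. The use of a recurrent cocycle in Theorem \ref{thm:geodesic}(1) is similar to the treatment of random Lorentz tubes in \cite{CLS10}.

\subsection{Asymptotic notations}

Most estimates involve two integer parameters $r$ and $H$, introduced in Definition \ref{def:tame}. The notation $F\preceq G$ stands for $F\le CG$ with a constant $C>0$ depending only on $n$, $r$ and $H$.

\subsection{Glossary}

The following symbols are used throughout.

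\begin{center}
\begin{tabular}{ll}
\hline
$B(x,r)$, $\mathrm{d}x$ & closed metric ball, Riemannian volume element\\
$\Riem$, $\Riem^2$ & spaces of pointed and of twice pointed manifolds\\
$A_M$ & the set $\{x\in M:(M,x)\in A\}$, for $A\subset\Riem$\\
$\widehat U$ & set of ends having $U$ as a neighborhood\\
\hline
$\PP_x$, $\EE_x$ & law of Brownian motion from $x$ on a fixed manifold\\
$\PP$, $\EE$ & joint law of the random manifold and all other randomness\\
$\nu_x$ & exit measure\\
\hline
$\Phi_t$ & geodesic flow\\
$\vec\mu$ & law of $(M,v)$, where $(M,o)\sim\mu$ and $v$ is uniform in $T^1_oM$\\
\hline
\end{tabular}
\end{center}

\section{Stationary random manifolds}
\label{sec:prelim}

This section collects the topological and analytic tools. It also shows that unimodularity implies stationarity, and that whatever is seen at the base point recurs in every infinite-volume end.

\subsection{The space of ends}

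A \emph{branch} of $M$ is a connected component $U$ of $M\setminus K$ for some compact set $K$. It is open and $\partial U\subset K$. The sets $\widehat U$ form a basis for the topology of the space of ends $\Ends{M}$. Since $M\cup\Ends{M}$ is compact, a Borel subset of $M$ which accumulates at no point of $\EndsInf{M}$ has finite volume. In particular, a branch $U$ has infinite volume if and only if $\widehat U$ meets $\EndsInf{M}$.

\begin{lemma}[Nesting]
\label{lem:nesting}
Let $B$ and $B'$ be disjoint closed balls in $M$. Let $U$ and $U'$ be components of $M\setminus B$ and of $M\setminus B'$ with $U\cup U'\ne M$. If $B'$ meets $U$ then $B'\cup U'\subset U$. If $B$ meets $U'$ then $B\cup U\subset U'$. In the remaining case $U\cap U'=\emptyset$.
\end{lemma}
\begin{proof}
Every component of $M\setminus B$ has a boundary point in the connected set $B$. Hence $B\cup U$ and $M\setminus U$ are connected. If $B'$ meets $U$ then $B'\subset U$. The connected set $M\setminus U$ then misses $B'$ and has a point outside $U'$, so it misses $U'$. The second case is symmetric. In the third case the connected set $B\cup U$ misses $B'$ and has a point outside $U'$, so it misses $U'$.
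\end{proof}

\begin{lemma}[Counting]
\label{lem:counting}
Let $B_1,\dots,B_N$ be disjoint closed balls. For each $i$ choose three distinct components of $M\setminus B_i$. Then some $N$ of the chosen sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Fix a point of $M$. For each $i$ keep two of the chosen sets which do not contain it, and call them twins. By Lemma \ref{lem:nesting}, any two kept sets are nested or disjoint, and a kept set of index $j$ lies in a kept set $U$ of another index if and only if $B_j\subset U$. So the $2N$ kept sets are distinct and form a forest under inclusion, in which twins have the same ancestors. Every vertex which is not a leaf therefore has at least two children. Hence there are at least $N$ leaves, and these are pairwise disjoint.
\end{proof}

\subsection{Brownian motion and tame points}

We take Brownian motion to be generated by $\Delta$, and $p_t$ to be the minimal heat kernel. See \cite{Gri99} for the standard potential theory used below. The manifold $M$ is \emph{stochastically complete} if Brownian motion has infinite lifetime. It is \emph{transient} if the Green function $g=\int_0^\infty p_t\dd t$ is finite off the diagonal, or equivalently if $\int_1^\infty p_t(x,x)\dd t<\infty$. Otherwise it is \emph{recurrent}, and then Brownian motion hits every open ball almost surely.

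We need the local gradient estimate of Cheng and Yau \cite{CY75}. Suppose that $\mathrm{Ric}\ge-H$ on $B(x,2r)$ and that $w>0$ solves $\Delta w=\lambda w$ there, with $0\le\lambda\le2$. Then\footnote{The case $\lambda>0$ follows from the case $\lambda=0$, applied to $w(y)\cos(\sqrt\lambda s)$ on $B(x,2r)\times(-1,1)$.} $|\nabla\log w|\preceq1$ on $B(x,r)$. In particular we have the Harnack inequality
\begin{equation}
\label{eq:harnack}
\max_{B(x,r)}w\preceq\min_{B(x,r)}w.
\end{equation}

\begin{definition}
\label{def:tame}
Let $r,H\ge1$ be integers. A point $x\in M$ is \emph{$(r,H)$-tame} if $\mathrm{Ric}\ge-H$ on $B(x,10r)$ and $\vol B(x,\frac12)\ge\frac1H$.
\end{definition}

Given $r$, each point of each manifold is $(r,H)$-tame for all large $H$. At a tame point \eqref{eq:harnack} holds, and $\vol B(x,10r)\preceq1$ by Bishop's inequality. We also use the following standard energy estimate.

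\begin{lemma}
\label{lem:energy}
Let $w$ be a bounded solution of $\Delta w=\lambda w$ on an open set $\Omega\subset M$ of finite volume. Every bounded Lipschitz function $\psi$ on $M$ with support in $\Omega$ satisfies
$$\lambda\int\psi^2w^2\le\int|\nabla\psi|^2w^2.$$
\end{lemma}
\begin{proof}
If $\psi$ has compact support, integration by parts shows that the right side minus the left side equals $\int|\nabla(\psi w)|^2$. In general apply this to $\psi\cdot(1-d(o,\cdot)/R)_+$ for a fixed point $o$ and let $R\to\infty$.
\end{proof}

\subsection{Stationarity and unimodularity}

The spaces $\Riem$ and $\Riem^2$ of isometry classes carry the smooth topology of \cite{AB22}. The heat kernel is lower semicontinuous on $\Riem^2$, as one sees by exhaustion with Dirichlet heat kernels. The sets and functions considered below are built from the metric, the heat kernel and the geodesic flow by integration and countable operations. We omit the routine verification that they are Borel.

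\begin{definition}
A Borel probability measure $\mu$ on $\Riem$ is a \emph{stationary random manifold} if
$$\int\!\!\int_M p_t(o,x)\,\phi(M,x)\dd x\dd\mu(M,o)=\int\phi\dd\mu$$
for all $t>0$ and all Borel $\phi:\Riem\to[0,\infty]$. It is a \emph{unimodular random manifold} if every Borel $F:\Riem^2\to[0,\infty]$ obeys the mass transport principle
\begin{equation}
\label{eq:mtp}
\int\!\!\int_M F(M,o,x)\dd x\dd\mu(M,o)=\int\!\!\int_M F(M,x,o)\dd x\dd\mu(M,o).
\end{equation}
\end{definition}

Both notions are preserved by conditioning on an event which does not depend on the base point. Taking $\phi=1$ shows that a stationary random manifold is almost surely stochastically complete.

\begin{lemma}
\label{lem:root}
Let $\mu$ be stationary or unimodular and let $A\subset\Riem$ be Borel. Then $\mu(A)=0$ if and only if $\vol(A_M)=0$ almost surely.
\end{lemma}
\begin{proof}
In the stationary case take $\phi=1_A$ and use $p_t>0$. In the unimodular case take $F(M,o,x)=1_A(M,x)$.
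\end{proof}

If $\mu$ is unimodular then $\vec\mu$ is invariant under the geodesic flow \cite[Theorem 1.9]{AB22}. By Lemma \ref{lem:root}, a property which holds $\vec\mu$-almost surely holds for almost every $v\in T^1M$ on almost every $M$.

\begin{prop}
\label{prop:unimodular}
Every unimodular random manifold is almost surely stochastically complete, and is stationary.
\end{prop}
\begin{proof}
Let $w(x)=\EE_xe^{-T}$, where $T$ is the lifetime. The function $w$ is smooth, with $0\le w\le1$ and $\Delta w=w$. For $k\in\NN$ put
$$Z_k=\{|\nabla w|+|\nabla^2w|\ge k\},\qquad\phi_k=\min\{1,d(\cdot,Z_k)\},\qquad Y=\phi_k^2\,w\nabla w.$$
These objects do not depend on a base point. The function $F(M,v)=\langle Y,v\rangle$ is bounded by $k$ and is $(k^2+3k)$-Lipschitz along the geodesic flow. By invariance of $\vec\mu$ we have $\int\frac1t(F\circ\Phi_t-F)\dd\vec\mu=0$. By Rademacher's theorem and Lemma \ref{lem:root}, the function $\phi_k$ is almost surely differentiable at $o$. Letting $t\to0$ and averaging $\langle\nabla_vY,v\rangle$ over $v\in T^1_oM$, we get $\EE\operatorname{div}Y(o)=0$. On the other hand
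$$\operatorname{div}Y=\phi_k^2w^2+|\nabla(\phi_kw)|^2-w^2|\nabla\phi_k|^2\ge\phi_k^2w^2-|\nabla\phi_k|^2.$$
Thus $\EE[\phi_k(o)^2w(o)^2]\le\EE|\nabla\phi_k(o)|^2$. We have $|\nabla\phi_k|\le1$, and on each manifold $\phi_k=1$ near $o$ for all large $k$. By bounded convergence $w(o)=0$ almost surely. The maximum principle gives $w\equiv0$, which is stochastic completeness. Stationarity follows by applying \eqref{eq:mtp} to $p_t(o,x)\phi(M,x)$.
\end{proof}

If $\mu$ is stationary then the law of $(M,(X_t)_{t\ge0})$, taken up to isometry, is invariant under time shifts. By Birkhoff's theorem, for every Borel set $A\subset\Riem$ the frequency
\begin{equation}
\label{eq:frequency}
\alpha_A=\lim_{N\to\infty}\frac1N\,\#\{0\le k<N:X_k\in A_M\}
\end{equation}
exists almost surely. It is the conditional expectation of $1_A(M,o)$ given the shift-invariant events. Hence $\alpha_A>0$ almost surely on the event $(M,o)\in A$.

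\subsection{Infinite-volume branches}

Let $T_U$ denote the exit time from an open set $U$.

\begin{lemma}
\label{lem:exit time}
If $U$ is an infinite-volume branch of a stochastically complete manifold then $\EE_yT_U=\infty$ for all $y\in U$.
\end{lemma}
\begin{proof}
The function $z\mapsto\PP_z(T_U=\infty)$ is harmonic on $U$. If it is positive we are done, so assume that it vanishes identically. Choose $R>1$ with $\partial U\subset B(y,R-1)$. The set $\Sigma=\{z\in U:d(y,z)=R\}$ is compact, so the Dirichlet Green function of $U$ satisfies $g_U(y,\cdot)\ge c>0$ on $\Sigma$. Brownian motion from $z\in U\setminus B(y,R)$ almost surely hits $\Sigma$ before leaving $U$. As $g_U(y,\cdot)$ is superharmonic, $g_U(y,z)\ge c$. Therefore $\EE_yT_U=\int_Ug_U(y,z)\dd z=\infty$.
\end{proof}

\begin{prop}
\label{prop:nocore}
Let $\mu$ be stationary and let $A\subset\Riem$ be Borel. For $\mu$-almost every $(M,o)\in A$, every infinite-volume branch $U$ of $M$ has $\vol(A_M\cap U)=\infty$.
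\end{prop}
\begin{proof}
Let $\tau$ be the first integer $k\ge1$ with $X_k\in A_M$. Kac's lemma gives $\int_A\EE_o\tau\dd\mu\le1$. If $\vol(A_M\cap U)=0$ for an infinite-volume branch $U$, then
$$\EE_o\tau\ge\int_Up_1(o,y)\,\EE_yT_U\dd y=\infty$$
by Lemma \ref{lem:exit time}. So for almost every $(M,o)\in A$ the set $A_M$ meets every infinite-volume branch in positive volume.

Apply this conclusion also to the sets $A^j=\{(M,x):\vol(A_M\cap B(x,j))\ge1/j\}$. Almost every $(M,o)\in A$ of infinite volume lies in some $A^j$, and then $A^j_M$ meets every infinite-volume branch. Such a branch $U$ contains other ones arbitrarily far from $o$. Hence $U$ contains infinitely many disjoint balls $B(x,j)$ with $x\in A^j_M$.
\end{proof}

\section{Recurrence for stationary random manifolds}
\label{sec:recurrence}

In this section we show that recurrence forces unimodularity and allows at most two infinite-volume ends. We then prove Theorem \ref{thm:two}.

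\subsection{Flat sequences}

The following notion will be applied both to Brownian motion and to the geodesic flow. For a function $u$ on $M$ write $u^L(x)=\inf_{B(x,L)}u$.

\begin{definition}
Let $(M,o)$ have law $\mu$. A \emph{flat sequence} over $\mu$ is a sequence of random continuous functions $u_k:M\to[0,\infty]$, which may depend on $o$ and on additional randomness, such that
\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} $\EE\int_M\phi(M,x)u_k(x)\dd x=\int\phi\dd\mu$ for all $k$ and all Borel $\phi:\Riem\to[0,\infty]$, and
\item \label{F2} $\EE\int_M(u_k-u_k^L)\dd x\to0$ as $k\to\infty$, for every $L>0$.
\end{enumerate}
\end{definition}

\begin{prop}
\label{prop:flat}
If $\mu$ admits a flat sequence then $\mu$ is unimodular and $|\EndsInf{M}|\le2$ almost surely.
\end{prop}
\begin{proof}
Conditions \ref{F1} and \ref{F2} give
\begin{equation}
\label{eq:flat}
\liminf_{k\to\infty}\EE\int_M\phi(M,x)u_k^L(x)\dd x\ge\int\phi\dd\mu
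\end{equation}
for bounded $\phi\ge0$, and hence by truncation for all $\phi\ge0$.

Suppose that $F(M,x,y)\ge0$ vanishes when $d(x,y)>L$. The left side of \eqref{eq:mtp} equals
$$\EE\iint u_k(x)F(M,x,y)\dd x\dd y\ge\EE\iint u_k^L(y)F(M,x,y)\dd x\dd y.$$
By \eqref{eq:flat} it is at least the right side of \eqref{eq:mtp}. Exchanging the two variables of $F$ gives equality, and monotone convergence removes the restriction on $F$. So $\mu$ is unimodular.

Fix $r$ and $H$. Let $A$ be the set of all $(M,x)$ such that $x$ is $(r,H)$-tame and $M\setminus B(x,r)$ has at least three infinite-volume components. It remains to show that $\mu(A)=0$. Let $A^{m,L}\subset A$ be the subset where three of these components each meet $B(x,L)$ in volume at least $m$.

Write $u=u_k$, which is almost surely integrable, and let $s>0$. Consider $N$ disjoint balls $B(x_i,r)$ with centers in $A^{m,L}_M\cap\{u^L>s\}$. Then $B(x_i,L)\subset\{u>s\}$, so Lemma \ref{lem:counting} gives $Nm\le\vol\{u>s\}$. If the family is maximal, the balls $B(x_i,2r)$ cover $A^{m,L}_M\cap\{u^L>s\}$. By tameness
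$$\vol\big(A^{m,L}_M\cap\{u^L>s\}\big)\preceq\frac1m\vol\{u>s\}.$$
Integrate over $s$ and take expectations. Since $\EE\int u=1$, we deduce from \eqref{eq:flat} that $\mu(A^{m,L})\preceq1/m$. Letting $L\to\infty$ and then $m\to\infty$ gives $\mu(A)=0$.
\end{proof}

\begin{theorem}
\label{thm:recurrent}
Let $\mu$ be a stationary random manifold which is almost surely recurrent. Then $\mu$ is unimodular and $|\EndsInf{M}|\le2$ almost surely.
\end{theorem}
\begin{proof}
For $0<\lambda\le1$ let $g_\lambda=\int_0^\infty e^{-\lambda t}p_t\dd t$ and $u_\lambda=\lambda g_\lambda(o,\cdot)$. We show that these functions form a flat sequence as $\lambda\to0$. Condition \ref{F1} is stationarity. For \ref{F2}, fix $L,\varepsilon>0$ and put
$$\theta_\lambda(M,x)=\inf\Big\{\frac{g_\lambda(z,y)}{g_\lambda(z,x)}\;:\;d(z,x)>\varepsilon,\ y\in B(x,L)\Big\}\in[0,1].$$

We claim that $\theta_\lambda(M,x)\to1$ whenever $M$ is recurrent. Let $f=g_\lambda(z,\cdot)$ with $d(z,x)>\varepsilon$. The gradient estimate gives $|\nabla\log f|\le C$ on $B(x,\varepsilon/2)$, with $C$ independent of $z$ and $\lambda$. Let $\delta<\varepsilon/2$ and let $\tau$ be the hitting time of the open $\delta$-ball at $x$. Since $e^{-\lambda t}f(X_t)$ is a positive supermartingale,
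$$f(y)\ge e^{-C\delta}f(x)\,\EE_ye^{-\lambda\tau}.$$
The functions $y\mapsto\EE_ye^{-\lambda\tau}$ are lower semicontinuous, and by recurrence they increase to $1$ as $\lambda\downarrow0$. By Dini's theorem the convergence is uniform on $B(x,L)$. Hence $\liminf\theta_\lambda(M,x)\ge e^{-C\delta}$, and the claim follows as $\delta\to0$.

Outside $B(o,\varepsilon)$ we have $u_\lambda^L\ge\theta_\lambda u_\lambda$. By \ref{F1},
$$\EE\int_M(u_\lambda-u_\lambda^L)\le\int(1-\theta_\lambda)\dd\mu+\EE\int_{B(o,\varepsilon)}u_\lambda.$$
The first term tends to zero by the claim. For $t\ge1$ we have $\int p_t(o,x)^2\dd x=p_{2t}(o,o)\le p_2(o,o)$. So by the Cauchy--Schwarz inequality the second term is at most
$$\lambda+\EE\min\big\{1,\sqrt{p_2(o,o)\vol B(o,\varepsilon)}\big\}.$$
Letting $\lambda\to0$ and then $\varepsilon\to0$ proves \ref{F2}. Now apply Proposition \ref{prop:flat}.
\end{proof}

\subsection{The two-ended case}
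\label{sub:two}

Suppose that $\EndsInf{M}=\{\xi^-,\xi^+\}$. An \emph{$(r,H)$-neck} is an $(r,H)$-tame point $x$ such that $M\setminus B(x,r)$ has two infinite-volume components. We denote them by $U_x^\pm$, with $U_x^\pm$ a neighborhood of $\xi^\pm$.

Let $x$ and $y$ be $(r,H)$-necks with $d(x,y)>5r$. The sets $U_x^+$ and $U_y^+$ intersect, and both miss a neighborhood of $\xi^-$. The analogous statement holds with the signs reversed. By Lemma \ref{lem:nesting}, after possibly exchanging $x$ and $y$,
\begin{equation}
\label{eq:order}
B(y,r)\cup U_y^+\subset U_x^+\qquad\text{and}\qquad B(x,r)\cup U_x^-\subset U_y^-.
\end{equation}
In this situation we write $x<y$. This relation is transitive.

\begin{proof}[Proof of Theorem \ref{thm:two}]
The heat kernel bound implies recurrence, and unimodularity then follows from Theorem \ref{thm:recurrent}. The base point is almost surely an $(r,H)$-neck for some $r$ and $H$. So fix these parameters, let $A\subset\Riem$ be the set of manifolds pointed at an $(r,H)$-neck, and let $(M,o)\in A$ be generic. Proposition \ref{prop:nocore} applies to it, and by \eqref{eq:frequency}
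\begin{equation}
\label{eq:a}
a=\lim_{T\to\infty}\frac1T\sum_{k<T}\PP_o(X_k\in A_M)>0.
\end{equation}

\emph{A chain of necks.} Take a maximal subset $S\subset A_M$ which contains $o$ and whose points are more than $5r$ apart. It is linearly ordered by $<$. If $x<y<z$ then $B(y,r)$ meets every path from $x$ to $z$, so bounded intervals in $S$ are finite. By Proposition \ref{prop:nocore} there is no largest or smallest element. Thus $S=\{s_j\}_{j\in\ZZ}$ in increasing order, with $s_0=o$. For $j\ge1$ put
$$K_j=B(s_j,r)\cup B(s_{-j},r),\qquad V_j=U_{s_j}^+\cup U_{s_{-j}}^-.$$
The set $V_j$ misses $o$ and $K_j$, and its complement has finite volume. Moreover $\partial V_j\subset K_j$ and $K_{j+1}\cup V_{j+1}\subset V_j$. The sets $K_j$ are more than $3r$ apart.

Given $N\in\NN$, consider the open set $\Omega=M\setminus(K_{2N+1}\cup V_{2N+1})$. Each $x\in A_M\cap\Omega$ is within $5r$ of some $s_j$. If $|j|>2N+1$ then a shortest path from $x$ to $s_j$ crosses $K_{2N+1}$. Hence the balls $B(s_j,6r)$ with $|j|\le2N+1$ cover $A_M\cap\Omega$, and
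\begin{equation}
\label{eq:neck volume}
\vol(A_M\cap\Omega)\preceq N.
\end{equation}

\emph{The exit time.} Let $T\in\NN$ and $w(x)=\EE_x\exp(-T_\Omega/T)$, so that $\Delta w=w/T$ on $\Omega$. We apply Lemma \ref{lem:energy} with
$$\psi=1-\frac1N\sum_{j=N+1}^{2N}\min\{1,d(\cdot,M\setminus V_j)\}.$$
This function has support in $\Omega$ and equals $1$ on $K_1,\dots,K_N$. The gradient of the $j$-th summand is supported in the $1$-neighborhood of $K_j$. These neighborhoods are disjoint and have volume $\preceq1$, so $\int|\nabla\psi|^2\preceq1/N$.

For $j\le N$, a path from $o$ meets $K_j$ before it leaves $\Omega$. The strong Markov property gives $w(o)\le\max_{K_j}w$, and hence $w(o)^2\preceq\int_{K_j}w^2$ by \eqref{eq:harnack}. Therefore
$$\frac NT\,w(o)^2\preceq\frac1T\int\psi^2w^2\le\int|\nabla\psi|^2\preceq\frac1N.$$
We conclude that $\PP_o(T_\Omega\le2T)\le e^2w(o)\preceq\sqrt T/N$.

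\emph{The heat kernel.} Choose $N\preceq\sqrt T/a$ so that the last probability is at most $a/4$. If $T$ is large, \eqref{eq:a} provides an integer $k\in[T,2T)$ with $\PP_o(X_k\in A_M)\ge a/2$. By the Cauchy--Schwarz inequality and \eqref{eq:neck volume},
$$\frac{a^2}{16}\le\PP_o(X_k\in A_M\cap\Omega)^2\le\vol(A_M\cap\Omega)\,p_{2k}(o,o)\preceq\frac{\sqrt T}a\,p_{2k}(o,o).$$
The theorem follows because $p_t(o,o)$ is non-increasing in $t$.
\end{proof}

\section{The exit measure and the Poisson boundary}
\label{sec:boundary}

This section is devoted to Theorem \ref{thm:many}. The main step is to show that a Brownian path crosses tame separating balls at a linear rate, never to return to them.

\subsection{The support of the exit measure}

For a branch $U$ of a transient manifold, $\nu_x(\widehat U)$ is the probability that Brownian motion from $x$ eventually stays in $U$. It is a harmonic function of $x$.

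\begin{prop}
\label{prop:support}
Let $\mu$ be a stationary random manifold which is almost surely transient. Then the support of $\nu_o$ is almost surely equal to $\EndsInf{M}$.
\end{prop}
\begin{proof}
We must show that $\nu_o(\widehat U)>0$ exactly for the branches $U$ of infinite volume. The function $g(o,\cdot)$ is locally integrable and is bounded outside $B(o,1)$. So if $\vol(U)<\infty$, the expected time $\int_Ug(o,y)\dd y$ spent in $U$ is finite. By stochastic completeness $\nu_o(\widehat U)=0$.

For the converse, define positive functions on transient pointed manifolds by
$$G(M,z)=\max_{x\in B(z,1)}\int_{B(z,1)}g(x,y)\dd y,\qquad q(M,z)=\frac{\vol B(z,1)}{G(M,z)}.$$
Apply Proposition \ref{prop:nocore} to the sets $\{q\ge1/j\}$. It shows that almost surely there is no infinite-volume branch in which $q(M,z)\to0$ as $z\to\infty$.

Suppose that $U$ is an infinite-volume branch with $\nu_o(\widehat U)=0$. Then $\nu_y(\widehat U)=0$ for all $y$, so Brownian motion from any $y\in U$ almost surely hits the compact set $\partial U$. By superharmonicity $g(o,\cdot)\ge c$ on $U$, where $c=\min_{\partial U}g(o,\cdot)>0$. If $B(z,1)\subset U$, the strong Markov property gives
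$$c\vol B(z,1)\le\int_{B(z,1)}g(o,y)\dd y\le\PP_o(X\text{ hits }B(z,1))\cdot G(M,z).$$
The part of the Brownian path lying in $U$ is almost surely bounded. So the hitting probability tends to zero as $z\to\infty$ in $U$, and with it $q(M,z)$. This is a contradiction.
\end{proof}

\subsection{Cut times}

For the rest of \S\ref{sec:boundary}, let $\mu$ be stationary with $|\EndsInf{M}|\ge3$ almost surely. Then almost every manifold is transient. Otherwise we could condition on recurrence and contradict Theorem \ref{thm:recurrent}.

\begin{definition}
\label{def:junction}
An \emph{$(r,H)$-junction} is an $(r,H)$-tame point $x$ such that at least three components $U$ of $M\setminus B(x,r)$ satisfy
\begin{equation}
\label{eq:junction}
\PP_x\big(X_t\in U\setminus B(x,3r)\text{ for all }t\ge1\big)\ge\frac1H.
\end{equation}
An integer $k\ge0$ is an \emph{$(r,H)$-cut time} of a path $X$ started at $o$ if $X_k$ is an $(r,H)$-junction and there is a component $U_k$ of $M\setminus B(X_k,r)$ such that
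$$o\notin U_k\qquad\text{and}\qquad X_t\in U_k\setminus B(X_k,3r)\ \text{ for all }t\ge k+1.$$
\end{definition}

\begin{prop}
\label{prop:cut times}
For $\mu$-almost every $(M,o)$ there are $r$ and $H$ such that $o$ is an $(r,H)$-junction and the $(r,H)$-cut times have positive lower density $\PP_o$-almost surely.
\end{prop}
\begin{proof}
Choose $r$ so that $M\setminus B(o,r)$ has at least three infinite-volume components, and let $U$ be one of them. By Proposition \ref{prop:support} and transience, the path eventually stays in $U\setminus B(o,3r)$ with positive probability. So the points from which it stays there forever with positive probability form a set of positive volume. As $p_1>0$, the probability in \eqref{eq:junction} is positive for $x=o$. Thus $o$ is almost surely a junction for some $r$ and $H$.

Fix $r$ and $H$, and let $A$ be the set of manifolds pointed at an $(r,H)$-junction. By \eqref{eq:frequency} it suffices to show that the cut times almost surely have lower density at least $\alpha_A/H$.

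Let $I_k$ be the indicator that $k$ is a cut time. For an integer $T\ge2$ define $I_k^T$ in the same way, but with the requirement on $X_t$ imposed only for $k+1\le t\le k+T$. Let $J_k^T$ be the indicator that $X_t\in B(X_k,3r)$ for some $t\ge k+T$. By continuity of the path,
$$I_k\ge I_k^T-J_k^T.$$

Let $\mathcal F_t$ be the filtration of the path. The variable $I_k^T$ is $\mathcal F_{k+T}$-measurable. At most one of the three components at a junction contains $o$, so the Markov property gives $\EE_o[I_k^T\mid\mathcal F_k]\ge\frac1H1_{A_M}(X_k)$. Along each residue class of $k$ modulo $T$, the variables $I_k^T-\EE_o[I_k^T\mid\mathcal F_k]$ are bounded martingale differences. Their averages therefore tend to zero almost surely, and
$$\liminf_{N\to\infty}\frac1N\sum_{k<N}I_k^T\ge\frac{\alpha_A}H.$$

The sequence $(J_k^T)_k$ is stationary under $\PP$. By Birkhoff's theorem its averages converge to a limit $\bar J^T$ with $\EE\bar J^T=\EE J_0^T$. This expectation tends to zero as $T\to\infty$ by transience. Since $\bar J^T$ is non-increasing in $T$, it tends to zero almost surely. Hence $\liminf_N\frac1N\sum_{k<N}I_k\ge\alpha_A/H$.
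\end{proof}

Fix $(M,o)$, $r$ and $H$ as in Proposition \ref{prop:cut times}, and let $k_1<k_2<\cdots$ be the cut times. The points $X_{k_j}$ are more than $3r$ apart. Write
$$\pi(x)=\PP_o(X\text{ hits }B(x,r)).$$

\begin{lemma}
\label{lem:decay}
There is $c=c(n,r,H)>0$ such that $\nu_o(\widehat U_{k_j})\le\pi(X_{k_j})\preceq(1+c)^{-j}$ for all $j$.
\end{lemma}
\begin{proof}
The first inequality holds since $o\notin U_{k_j}$. Let $k<l$ be consecutive cut times, so that $B(X_l,r)\subset U_k$. Among the three components satisfying \eqref{eq:junction} at the junction $X_l$, there is one, say $W$, which differs from $U_l$ and does not contain $o$. Lemma \ref{lem:nesting} shows that $W$ and $U_l$ are both contained in $U_k$.

We have $\nu_{X_l}(\widehat W)\ge1/H$. By \eqref{eq:harnack} there is $c=c(n,r,H)>0$ with $\nu_z(\widehat W)\ge c$ for all $z\in B(X_l,r)$. The strong Markov property gives $\nu_o(\widehat W)\ge c\,\pi(X_l)$. Therefore
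$$\nu_o(\widehat U_k)\ge\nu_o(\widehat U_l)+c\,\pi(X_l)\ge(1+c)\,\nu_o(\widehat U_l).$$
By induction $\nu_o(\widehat U_{k_j})\le(1+c)^{1-j}$. The same display gives $\pi(X_{k_{j+1}})\le c^{-1}\nu_o(\widehat U_{k_j})$.
\end{proof}

\subsection{The infinitely-ended case}

The remaining arguments take place on the fixed manifold $M$.

\begin{proof}[Proof of Theorem \ref{thm:many}]
Transience was noted before Definition \ref{def:junction}.

\emph{The exit measure.} Its support is given by Proposition \ref{prop:support}. Almost surely $X_\infty\in\widehat U_{k_j}$ for all $j$, so $\nu_o(\{X_\infty\})=0$ by Lemma \ref{lem:decay}. As $X_\infty$ has law $\nu_o$, there are no atoms.

\emph{The Poisson boundary.} For Borel $E\subset\Ends{M}$ the function $x\mapsto\nu_x(E)$ is harmonic, so the measures $\nu_x$ are equivalent to each other. Each $\varphi\in L^\infty(\nu_o)$ thus defines a bounded harmonic function $f(x)=\int\varphi\dd\nu_x$. By martingale convergence $f(X_t)\to\varphi(X_\infty)$ almost surely, so $f$ determines $\varphi$.

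Conversely, let $f$ be bounded and harmonic. Put $Y=\lim_tf(X_t)$, so that $f(x)=\EE_xY$. Fix $a\in\mathbb Q$. The function $h(x)=\PP_x(Y>a)$ is harmonic and $h(X_t)\to1_{\{Y>a\}}$ almost surely. Let $O_j$ be the union of the sets $\widehat U$, where $U$ runs over the components of $M\setminus B(x,r)$ not containing $o$, and $x$ runs over the $(r,H)$-tame points with
$$d(o,x)>j\qquad\text{and}\qquad h(x)<1/j.$$
The sets $O_j$ are open, so $E_a=\bigcap_jO_j$ is Borel. We claim that $\PP_o$-almost surely
$$Y\le a\iff X_\infty\in E_a.$$
If $Y\le a$ then $h(X_t)\to0$. Taking $x=X_k$ and $U=U_k$ for a large cut time $k$ shows that $X_\infty\in O_j$, for each $j$. Conversely, suppose that $X_\infty\in E_a$. For each $j$ the path enters a component $U$ as in the definition of $O_j$, so it visits the corresponding ball $B(x,r)$ at some time $t_j$. Then $t_j\to\infty$, and $h(X_{t_j})\preceq1/j$ by \eqref{eq:harnack}. Hence $\lim_th(X_t)=0$ and $Y\le a$.

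By the claim, $Y=\varphi(X_\infty)$ holds $\PP_o$-almost surely for some bounded Borel function $\varphi$. The non-negative harmonic function $x\mapsto\PP_x(Y\ne\varphi(X_\infty))$ vanishes at $o$ and hence everywhere. So $f(x)=\int\varphi\dd\nu_x$ for all $x$.

\emph{The drift.} Let $N_t$ be the number of cut times $k\le t-1$. For each of them $o\notin U_k$ and $X_t\in U_k$, so a shortest path from $o$ to $X_t$ meets $B(X_k,r)$. These balls are more than $r$ apart. Therefore $d(o,X_t)\ge r(N_t-1)$, and Proposition \ref{prop:cut times} applies.

\emph{The volume growth.} By Proposition \ref{prop:cut times} and Lemma \ref{lem:decay} there is $\kappa>0$ with the following property. For all large $N\in\NN$, with probability at least $\frac12$ the path visits the set
$$Z_N=\{x\in M:x\text{ is }(r,H)\text{-tame and }\pi(x)\le e^{-\kappa N}\}$$
by time $N$. Let $\Omega$ be the open ball of radius $3N$ at $o$ and put $V=\vol B(o,3N+1)$. Take a maximal subset of $Z_N\cap\Omega$ whose points are more than $1$ apart. By tameness it has at most $HV$ points, and the $r$-balls around them cover $Z_N\cap\Omega$. Hence
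\begin{equation}
\label{eq:growth}
\tfrac12\le HVe^{-\kappa N}+\PP_o(T_\Omega\le N).
\end{equation}
To bound the last term, apply Lemma \ref{lem:energy} with $\lambda=2$ to
$$w(x)=\EE_xe^{-2T_\Omega},\qquad\psi=\sinh\big((3N-1-d(o,\cdot))_+\big).$$
Since $|\nabla\psi|^2\le\psi^2+1_\Omega$ and $w\le1$, we obtain $\int\psi^2w^2\le V$. The point $o$ is tame, so restricting the integral to $B(o,1)$ and using \eqref{eq:harnack} gives $w(o)\preceq e^{-3N}\sqrt V$. Thus $\PP_o(T_\Omega\le N)\le e^{2N}w(o)\preceq e^{-N}\sqrt V$. Together with \eqref{eq:growth} this yields $\min\{e^{\kappa N},e^{2N}\}\preceq V$ for all large $N$.
\end{proof}

\section{The geodesic flow in negative curvature}
\label{sec:geodesic}

We first translate the preceding results to hyperbolic manifolds. We then treat variable curvature, where Hopf's argument takes over the role of the Markov property.

\subsection{Hyperbolic manifolds}

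\begin{proof}[Proof of Corollary \ref{cor:hyperbolic}]
By the Hopf--Tsuji--Sullivan theorem \cite{Sul79}, a hyperbolic manifold is recurrent if and only if its geodesic flow is conservative and ergodic. So (1) follows from Theorem \ref{thm:two}.

For (2), lift Brownian motion to $\HH^n$. It is classical that the lift converges to a point $\omega\in\partial\HH^n$ distributed according to the visual measure, and that at time $t$ it is within distance $o(t)$ of the point at distance $(n-1)t$ on the ray to $\omega$. By Theorem \ref{thm:many}(3), the projection of this ray to $M$ has positive drift and converges to the end $X_\infty$. Thus $\zeta(\omega)=X_\infty$ almost surely. The map $\zeta$ is $\Gamma$-invariant because asymptotic rays converge to the same end.

Let $E\subset\partial\HH^n$ be measurable and $\Gamma$-invariant. The Poisson integral of $1_E$ descends to a bounded harmonic function $f$ on $M$ with $f(X_t)\to1_E(\omega)$. By Theorem \ref{thm:many}(2) this limit equals $\varphi(X_\infty)$ for a Borel function $\varphi$. So $1_E=\varphi\circ\zeta$ almost everywhere.
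\end{proof}

\subsection{Hopf's argument}

Let $M$ be pinched. Two vectors of $T^1M$ lie on the same \emph{stable} (respectively \emph{unstable}) leaf if their geodesics have lifts which are asymptotic in the future (respectively the past). The stable, unstable, strong stable and strong unstable foliations are transversally absolutely continuous \cite[Theorem 7.6]{PPS15}. We use this through the following standard consequence; see Brin's appendix to \cite{Bal95}.

\begin{lemma}
\label{lem:hopf}
Let $M$ be pinched. Let $F^+$ and $F^-$ be measurable maps from $T^1M$ to a standard Borel space, constant on stable and on unstable leaves respectively. If $F^+=F^-$ almost everywhere then $F^+$ is almost everywhere constant.
\end{lemma}

When $F^\pm$ are defined as limits, we give them a dummy value where the limit does not exist. We recall how the classical dichotomy follows.

\begin{lemma}
\label{lem:dichotomy}
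The geodesic flow of a pinched manifold is either conservative and ergodic, or completely dissipative. In the second case, almost every geodesic spends a finite time in any given set of finite volume, and in particular is proper.
\end{lemma}
\begin{proof}
Almost every orbit in the dissipative part spends a finite time in any given set of finite measure, so both halves of its geodesic are proper. For almost every orbit in the conservative part, neither half is proper. Properness of the forward half depends only on the stable leaf, and similarly for the backward half. By Lemma \ref{lem:hopf} one of the two parts is null.

Suppose that the flow is conservative. The function $\rho(v)=e^{-Cd(o,\gamma_v(0))}$ is positive and Lipschitz, and it is integrable for large $C$. Let $f$ be Lipschitz with compact support. By the ratio ergodic theorem, the quotient $\int_0^Tf\circ\Phi_t\dd t\big/\int_0^T\rho\circ\Phi_t\dd t$ converges almost everywhere, both as $T\to+\infty$ and as $T\to-\infty$, to the conditional expectation of $f/\rho$ given the invariant sets, taken with weight $\rho$. Asymptotic geodesics approach each other exponentially after a time shift. So the divergence of the denominator, and then the value of the limit, depend only on the stable or the unstable leaf. By Lemma \ref{lem:hopf} the conditional expectation is constant. Such functions $f$ are dense in $L^1$, so the flow is ergodic.
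\end{proof}

\subsection{The geodesic flow for two ends}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}(1)]
By Proposition \ref{prop:unimodular} the measure $\mu$ is stationary. Fix $r$ and $H$ and let $A$ be the set of manifolds pointed at an $(r,H)$-neck, as in \S\ref{sub:two}. By conditioning we may assume that $|\EndsInf{M}|=2$ and $\vol(A_M)>0$ almost surely, since these events cover the two-ended manifolds as $r$ and $H$ vary. By Proposition \ref{prop:nocore} and Lemma \ref{lem:root}, the set $A_M$ has infinite volume in every infinite-volume branch.

Label the two ends $\xi^\pm$ by a fair coin. The law of the labeled pair $(M,v)$ is still invariant under the geodesic flow. For $z\in A_M$ and $x,y\in M$ define
\begin{align*}
\sigma_z&=\min\{1,d(\cdot,M\setminus U_z^+)\}-\min\{1,d(\cdot,M\setminus U_z^-)\},\\
c(x,y)&=\int_{A_M}\big(\sigma_z(y)-\sigma_z(x)\big)\dd z.
\end{align*}
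The function $\sigma_z$ is $2$-Lipschitz and is locally constant outside $B(z,2r)$. By tameness, the necks within distance $3r$ of any given point have total volume $\preceq1$. It follows that $c$ is well defined, with $c(x,y)+c(y,y')=c(x,y')$ and $|c(x,y)|\preceq d(x,y)$.

Fix a neck $x$ and let $y\in U_x^+$. By \eqref{eq:order}, a neck $z<x$ has $\sigma_z(y)=\sigma_z(x)=1$, and a neck $z>x$ has $\sigma_z(x)=-1$. The other necks lie in $B(x,5r)$. So $c(x,y)$ differs by a bounded amount from $\int_{z>x}(\sigma_z(y)+1)\dd z$. The necks $z>x$ have infinite total volume, so by Fatou's lemma $c(x,y)\to+\infty$ as $y\to\xi^+$. Likewise $c(x,y)\to-\infty$ as $y\to\xi^-$. Hence the sets
$$W_j=\{y\in M:|c(o,y)|\le j\}$$
have finite volume.

By Birkhoff's theorem the two limits
$$\beta^\pm(v)=\lim_{t\to\pm\infty}\tfrac1t\,c(\gamma_v(0),\gamma_v(t))$$
exist and agree for almost every $v\in T^1M$, on almost every labeled $M$. As $c$ is Lipschitz, $\beta^+$ is constant on stable leaves and $\beta^-$ on unstable leaves. By Lemma \ref{lem:hopf} both are almost everywhere equal to one constant. This constant is zero, because $\beta^+(-v)=-\beta^-(v)$ and the map $v\mapsto-v$ preserves the Liouville measure.

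A theorem of Kesten \cite{Kes75} states that the partial sums $S_k$ of a stationary real sequence satisfy $\liminf S_k/k>0$ almost surely on the event $S_k\to+\infty$. Apply it to $S_k=\pm c(\gamma_v(0),\gamma_v(k))$. Almost surely these sums tend neither to $+\infty$ nor to $-\infty$. Their increments are bounded, so $\liminf|S_k|<\infty$. Thus almost every geodesic of $M$ spends an infinite time in some $W_j$. We conclude by Lemma \ref{lem:dichotomy}.
\end{proof}

\subsection{The geodesic flow for infinitely many ends}

The next fact is well known for unimodular graphs. Here it follows from Theorem \ref{thm:many}.

\begin{lemma}
\label{lem:no special end}
Let $\mu$ be unimodular with $|\EndsInf{M}|\ge3$ almost surely. There is no measurable, isometry-equivariant choice of an end $\xi_M\in\Ends{M}$ which is independent of the base point.
\end{lemma}
\begin{proof}
Given such a choice, put $b(x,y)=\liminf_{z\to\xi_M}(d(y,z)-d(x,z))$. Then $b(x,y)+b(y,x)\le0$. By \eqref{eq:mtp} and the symmetry of the heat kernel, $(M,o,X_t)$ and $(M,X_t,o)$ have the same law. Hence $\PP(b(o,X_t)>0)\le\frac12$ for all $t$.

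On the other hand $X_\infty\ne\xi_M$ almost surely, by Theorem \ref{thm:many}(1). If $B(o,R)$ separates these two ends then $b(o,X_t)\ge d(o,X_t)-2R$ for large $t$. So $b(o,X_t)\to\infty$ almost surely, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geodesic}(2)]
We may assume that $|\EndsInf{M}|\ge3$ almost surely.

\emph{The flow is dissipative.} Suppose not. By Lemma \ref{lem:dichotomy} and conditioning, we may assume that it is almost surely conservative and ergodic. Let $(M,v)$ have law $\vec\mu$ and put
$$\chi(x,y)=\frac{(1-d(x,y))_+}{\int_M(1-d(x,z))_+\dd z},\qquad u_k(x)=\frac1k\int_0^k\chi(x,\gamma_v(t))\dd t.$$
We show that $u_k$ is a flat sequence, contradicting Proposition \ref{prop:flat}. Flow invariance and \eqref{eq:mtp} give
$$\EE\int\phi(M,x)u_k(x)\dd x=\EE\int\phi(M,x)\chi(x,o)\dd x=\EE\Big[\phi(M,o)\int\chi(o,y)\dd y\Big].$$
The last integral equals $1$, so \ref{F1} holds. Next, write $u_k-u_k^L=u_k\cdot(1-u_k^L/u_k)$, expand the first factor as an integral over $t=sk$, and shift the flow by $t$. This gives
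$$\EE\int_M(u_k-u_k^L)=\int_0^1\EE\int_M\chi(x,o)\Big(1-\frac{u_{k,s}^L(x)}{u_{k,s}(x)}\Big)\dd x\dd s,$$
where $u_{k,s}(x)=\int_{-sk}^{(1-s)k}\chi(x,\gamma_v(t))\dd t$. Fix $0<s<1$. By the ratio ergodic theorem in both time directions, the occupation measures of $\gamma_v$ over $[-sk,(1-s)k]$, suitably normalized, almost surely converge vaguely to the volume of $M$. The functions $\chi(y,\cdot)$ with $y\in B(x,L)$ form a compact family in the uniform norm, are supported in a common compact set, and have integral $1$. Hence $u_{k,s}^L(x)/u_{k,s}(x)\to1$ for every $x$. Since $\EE\int\chi(x,o)\dd x=1$, dominated convergence gives \ref{F2}.

\emph{Bipolar geodesics exist.} Almost every geodesic is now proper. Let $\zeta^\pm(v)$ be the ends to which $\gamma_v(t)$ converges as $t\to\pm\infty$. Following \cite{GLLN26}, call $v$ \emph{bipolar} if $\zeta^+(v)\ne\zeta^-(v)$. The maps $\zeta^+$ and $\zeta^-$ are constant on stable and on unstable leaves respectively. If the bipolar vectors are null in $T^1M$, then Lemma \ref{lem:hopf} shows that $\zeta^+$ is almost everywhere equal to a single end $\xi_M$. By Lemma \ref{lem:no special end} and conditioning, this happens with probability zero. So on almost every $M$ the bipolar vectors have positive measure.

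\emph{The drift.} By Kingman's subadditive ergodic theorem the limits
$$\ell^\pm(v)=\lim_{t\to\infty}\tfrac1t\,d(\gamma_v(0),\gamma_v(\pm t))$$
exist $\vec\mu$-almost surely. They are flow invariant and have the same integral over every invariant set, so they agree almost surely. By Lemma \ref{lem:hopf}, on almost every $M$ they are almost everywhere equal to a constant $\ell(M)$. It remains to show that $\ell^+(v)>0$ for $\vec\mu$-almost every bipolar $v$.

For $r,T\in\NN$ let $C_{r,T}$ be the set of $(M,v)$ such that $\gamma_v((-\infty,-T])$ and $\gamma_v([T,\infty))$ avoid $B(\gamma_v(0),3r)$ and lie in different components of $M\setminus B(\gamma_v(0),r)$. Every bipolar vector belongs to some $C_{r,T}$. By Birkhoff's theorem, for almost every $(M,v)\in C_{r,T}$ the integers $k\ge1$ with $(M,\Phi_{kT}v)\in C_{r,T}$ have positive density. For these $k$ the balls $B(\gamma_v(kT),r)$ are more than $r$ apart, and each of them separates $\gamma_v(0)$ from $\gamma_v(t)$ once $t\ge(k+1)T$. Therefore $d(\gamma_v(0),\gamma_v(t))$ grows at least linearly in $t$, and $\ell^+(v)>0$.
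\end{proof}

\end{document}
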